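\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\rr}{\mathbb R}
\newcommand{\be}{\mathbb E}
\newcommand{\bn}{\mathbf n}
\newcommand{\bk}{\mathbf k}

\begin{document}

\title[A short proof of no infinite spin]{A short proof of no infinite spin for
parabolic and collision solutions in the $n$-body problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Wang and Yu proved that parabolic and collision solutions of the planar $n$-body
problem have no infinite spin if the limiting shape is an isolated central
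configuration. They later extended this to all dimensions and removed the
isolation hypothesis. We give a shorter proof of the general statement. Dividing
a parabolic subsystem by $t^{2/3}$, instead of by its own size, turns Newton's
equation into a gradient system with constant friction in a vector space.
Convergence then follows from the energy of that system and the \L ojasiewicz
gradient inequality, which is the only result we quote. Collisions are treated
in the same variables.
\end{abstract}

\maketitle

\section{Introduction}

Let point masses $m_i>0$, $i\in\bn=\{1,\dots,n\}$, with positions $q_i\in\rr^d$,
move according to
\begin{equation}\label{eq:newton}
 m_i\ddot q_i=\frac{\partial U}{\partial q_i}(q),\qquad
 U(q)=\sum_{i<j}\frac{m_im_j}{r_{ij}},\qquad r_{ij}=|q_i-q_j|.
\end{equation}
The planar problem is the case $d=2$. The value of $d$ will play no role.

The study of these motions as $t\to\infty$ goes back to Chazy \cite{Chazy22} for
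three bodies, and to Pollard \cite{Pl67}, Saari \cite{Sr71}, and Marchal and
Saari \cite{MS76} for arbitrary $n$. By \cite{MS76}, unless
$\max r_{ij}/t\to\infty$, the bodies form clusters of size $O(t^{2/3})$ that
drift apart linearly. Following Wang and Yu \cite{WY25}, we single out the
clusters whose mutual distances have exactly this order. Throughout,
$\bk\subset\bn$ has at least two elements and $\bk'=\bn\setminus\bk$, which may
be empty.

\begin{definition}\label{df:para}
A solution $q(t)$, $t>t_0$, of \eqref{eq:newton} is \emph{$\bk$-parabolic} if,
for some $C_1,C_2,C_3>0$ and all large $t$,
\[
 C_1t^{2/3}\le r_{ij}\le C_2t^{2/3}\quad(i\ne j\in\bk),\qquad
 r_{ij}\ge C_3t\quad(i\in\bk,\ j\in\bk').
\]
\end{definition}

Write $m_\bk$ for the total mass of the bodies in $\bk$ and $c_\bk$ for their
center of mass. The relative configuration $q^c_\bk=(q_i-c_\bk)_{i\in\bk}$
belongs to the Euclidean space
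\[
 \be_\bk=\Big\{x\in(\rr^d)^{\bk}:\sum_{i\in\bk}m_ix_i=0\Big\},\qquad
 \langle x,\tilde x\rangle=\sum_{i\in\bk}m_i\,x_i\cdot\tilde x_i .
\]
The symbols $\|\cdot\|$ and $\nabla$ refer to this inner product, and
$\hat q^c_\bk=q^c_\bk/\|q^c_\bk\|$ is the normalized relative configuration. The
potential
\[
 U_\bk(x)=\sum_{i,j\in\bk,\ i<j}\frac{m_im_j}{|x_i-x_j|}
\]
is real analytic on the open set
$\Omega_\bk=\{x\in\be_\bk:x_i\ne x_j\text{ for }i\ne j\}$.

\begin{definition}
A point $x\in\Omega_\bk$ is a \emph{central configuration} (CC) if
$\nabla U_\bk(x)+\lambda x=0$ for some $\lambda>0$. It is \emph{normalized} if
$\|x\|=1$.
\end{definition}

Dilations and rotations take CCs to CCs. So even if the shape of a subsystem
converges to that of a CC, the curve $\hat q^c_\bk(t)$ might keep turning and
have no limit. This is the \emph{problem of infinite spin} \cite{Wt41}. A further
difficulty is that CCs are not known to be isolated modulo these symmetries,
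even in the plane; see Smale's sixth problem \cite{Sm98}. Our purpose is to give
a short proof of the following theorem.

\begin{theorem}\label{thm:para}
If $q(t)$ is $\bk$-parabolic, then $t^{-2/3}q^c_\bk(t)$ converges to a CC as
$t\to\infty$. The curve $\hat q^c_\bk(t)$ has finite length near $t=\infty$ and
converges to a single normalized CC. In particular, there is no infinite spin.
\end{theorem}

This contains the main result of \cite{WY25}, where $d=2$ and the shape is
assumed to converge to an isolated CC. Without these restrictions, the
convergence of $\hat q^c_\bk$ is due to Wang and Yu \cite{WY26}. Our contribution
is the proof.

The problem was originally posed for collisions.

\begin{definition}\label{df:coll}
A solution $q(t)$, $0<t<T$, of \eqref{eq:newton} is a \emph{$\bk$-collision}
solution if it has a limit $q^*$ as $t\to T$, with $q_i^*=q_j^*$ for $i,j\in\bk$
and $q_i^*\ne q_j^*$ for $i\in\bk$, $j\in\bk'$.
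\end{definition}

After the work of Chazy \cite{Chazy18} and partial results of X.~Yu \cite{Yu24},
Moeckel and Montgomery \cite{MM25} excluded infinite spin for planar total
collisions with an isolated limiting CC. They brought the \L ojasiewicz
inequality into the problem, applying it on a center manifold of the
rotation-reduced equations in McGehee's coordinates \cite{Mg74}. Their result
was extended to partial collisions in \cite{GSZ25,WY25} and to higher dimensions
in \cite{PZ26,YZ26}.

The simplest proof we know of, for either kind of solution, is that of
\cite{WY26}. It needs no reduction and no center manifold, but keeps McGehee's
coordinates. These give an equation on the sphere $\|x\|=1$ whose friction
coefficient depends on the solution. One then has to estimate the velocity and
the energy of the subsystem, and to show that the radial velocity has a nonzero
limit, that the spherical velocity tends to zero, and that the orbit approaches
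the set of CCs. After that, a finite length theorem
\cite[Theorem 3.2]{WY26} applies. It is proved with the Lyapunov function of
Haraux and Jendoubi \cite{HJ98}, which couples the velocity with the gradient of
the potential.

We simplify this in two ways.

First, we use the variables $y=t^{-2/3}q^c_\bk$ and $\tau=\log t$. They are
classical in the theory of collisions \cite{Wt41,SM71}. In these variables the
equation lives in a vector space, the friction coefficient is the constant
$1/3$, and Definition \ref{df:para} says that $y$ stays in a compact subset of
$\Omega_\bk$. None of the preliminary asymptotic analysis just described is
needed for Theorem \ref{thm:para}.

Second, we prove convergence from this compactness alone, using the ordinary
energy in place of the coupled Lyapunov function. The point is that the
displacement of $y$ during one unit of time controls both its velocity and the
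gradient of the potential. The resulting statement is as follows, with a prime
denoting $d/d\tau$.

\begin{theorem}\label{thm:conv}
Let $W$ be real analytic on an open subset $\Omega$ of a finite-dimensional
Euclidean space, and let $a\ne0$ and $\delta,M>0$ be constants. Let
$y:[\tau_0,\infty)\to\Omega$ be a $C^2$ solution of
\begin{equation}\label{eq:damped}
 y''+ay'=\nabla W(y)+g(\tau),\qquad \|g(\tau)\|\le Me^{-\delta\tau}.
\end{equation}
If $y$ stays in a compact set $K\subset\Omega$, then $y$ has finite length and
converges to a critical point of $W$.
\end{theorem}

Theorems of this type are well known: see Simon \cite{Si83}, Haraux and Jendoubi
\cite{HJ98}, and, for decaying forcing terms, Chill and Jendoubi \cite{CJ03}.
Section \ref{sec:conv} contains a complete proof. Working on unit time intervals
is in the spirit of \cite{Si83}, and the final telescoping is familiar from
descent methods \cite{AMA05}. The exponential term added to the energy and the
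covering argument are as in \cite[Section 3]{WY26}.

For collisions, the compactness is not part of the definition. It is supplied by
the classical estimates of Sundman and Sperling \cite{Sp70} (see also
\cite[Section 6]{FT04}), on which \cite{WY25,WY26} rely. The part that we need
has a short proof in the same variables, given in Section \ref{sec:size}.

\begin{proposition}\label{prop:size}
For a $\bk$-collision solution there are $C_1,C_2>0$ such that, for $t$ near $T$,
\[
 C_1(T-t)^{2/3}\le r_{ij}\le C_2(T-t)^{2/3}\qquad(i\ne j\in\bk).
\]
\end{proposition}

We thus also recover the collision theorem of \cite{WY26}, which contains that
of \cite{WY25}.

\begin{theorem}\label{thm:coll}
If $q(t)$ is a $\bk$-collision solution, then $(T-t)^{-2/3}q^c_\bk(t)$ converges
to a CC as $t\to T$. The curve $\hat q^c_\bk(t)$ has finite length near $t=T$ and
converges to a single normalized CC. In particular, there is no infinite spin.
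\end{theorem}

\section{Coordinate transformation and equations of motion}\label{sec:eq}

Put $z=q^c_\bk$. We have
$(\nabla U_\bk)_i=m_i^{-1}\partial U_\bk/\partial x_i$, and the internal forces
of the subsystem sum to zero. Hence \eqref{eq:newton} gives
\begin{equation}\label{eq:z}
 \ddot z=\nabla U_\bk(z)+f(t),
\end{equation}
where
\[
 f_i=F_i-\frac1{m_\bk}\sum_{l\in\bk}m_lF_l,\qquad
 F_i=\sum_{j\in\bk'}m_j\frac{q_j-q_i}{r_{ij}^3}\qquad(i\in\bk).
\]
Since $|F_i|\le\sum_{j\in\bk'}m_jr_{ij}^{-2}$, we have $f=O(t^{-2})$ for a
$\bk$-parabolic solution, and $f=O(1)$ near $T$ for a $\bk$-collision solution.

Let $s=t$ in the parabolic case and $s=T-t$ in the collision case. Define $\tau$
and $y$ by
\begin{equation}\label{eq:change}
 s=e^{\pm\tau},\qquad z(t)=s^{2/3}y(\tau),
\end{equation}
with the upper sign in the parabolic case and the lower sign in the collision
case. In both cases $\tau\to\infty$ at the end of the motion. From $\dot s=\pm1$
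and $\dot\tau=1/s$ we get
\begin{equation}\label{eq:der}
 \dot z=s^{-1/3}\big(y'\pm\tfrac23y\big),\qquad
 \ddot z=s^{-4/3}\big(y''\pm\tfrac13y'-\tfrac29y\big).
\end{equation}
By homogeneity $\nabla U_\bk(z)=s^{-4/3}\nabla U_\bk(y)$, so \eqref{eq:z} becomes
\begin{equation}\label{eq:y}
 y''\pm\tfrac13y'=\nabla W(y)+g,\qquad
 W(y)=U_\bk(y)+\tfrac19\|y\|^2,\qquad g=s^{4/3}f.
\end{equation}
The function $W$ is real analytic on $\Omega_\bk$, and its critical points are
the CCs with $\lambda=2/9$.

\section{No infinite spin for parabolic solutions}\label{sec:para}

\begin{proof}[Proof of Theorem \ref{thm:para}]
Here $g=O(t^{4/3}t^{-2})=O(e^{-2\tau/3})$. By Definition \ref{df:para}, for large
$\tau$ the point $y(\tau)$ lies in
\begin{equation}\label{eq:K}
 K=\{x\in\be_\bk: C_1\le|x_i-x_j|\le C_2\text{ for all }i\ne j\in\bk\}.
\end{equation}
This is a compact subset of $\Omega_\bk$, because
$x_i=m_\bk^{-1}\sum_{j\in\bk}m_j(x_i-x_j)$ on $\be_\bk$. Apply Theorem
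\ref{thm:conv} to \eqref{eq:y}, with $a=1/3$ and $\delta=2/3$. It shows that $y$
has finite length and converges to a CC $y_*\in K$. Since $\|y\|$ is bounded away
from zero, $\hat q^c_\bk=y/\|y\|$ also has finite length, and it converges to the
normalized CC $y_*/\|y_*\|$.
\end{proof}

\begin{remark}
For the same reason each direction $(q_i-q_j)/r_{ij}$, $i\ne j\in\bk$, turns
through a finite total angle. The proof also works if the bound $C_3t$ in
Definition \ref{df:para} is weakened to $C_3t^\gamma$ with $\gamma>2/3$; one then
takes $\delta=2\gamma-4/3$.
\end{remark}

\section{No infinite spin for collision solutions}\label{sec:coll}

\begin{proof}[Proof of Theorem \ref{thm:coll}]
Here $g=O(e^{-4\tau/3})$, and by Proposition \ref{prop:size} the curve $y$
eventually stays in a set of the form \eqref{eq:K}. Apply Theorem \ref{thm:conv}
with $a=-1/3$ and $\delta=4/3$, and conclude as in Section \ref{sec:para}.
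\end{proof}

\section{Proof of Theorem \ref{thm:conv}}\label{sec:conv}

We use the \L ojasiewicz gradient inequality (\cite{Lj65}; see also
\cite[Proposition 6.8]{BM88}): \emph{if $W$ is real analytic near $x_0$, there
are $\theta\in[\frac12,1)$, $C>0$ and an open neighborhood of $x_0$ on which}
\begin{equation}\label{eq:loj}
 |W(x)-W(x_0)|^\theta\le C\|\nabla W(x)\|.
\end{equation}
Below, $c$ and $C$ are positive constants that may change from line to line.
They, and the constants in $O(\cdot)$, do not depend on time. Set
\[
 \ell(\tau)=e^{-\delta\tau}+\max_{0\le\sigma\le1}\|y(\tau+\sigma)-y(\tau)\|.
\]
This function is continuous and positive. It is bounded because $y$ stays in $K$.

\begin{lemma}\label{lem:taylor}
$\|y'(\tau)\|+\|\nabla W(y(\tau))\|\le C\ell(\tau)$ for all $\tau\ge\tau_0$.
\end{lemma}

\begin{proof}
Fix $\tau$ and write $v=y'(\tau)$, $p=\nabla W(y(\tau))$ and $\ell=\ell(\tau)$.
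Being locally Lipschitz, $\nabla W$ is Lipschitz on the compact set $K$. So
\eqref{eq:damped} reads $(y'+ay)'=p+O(\ell)$ on $[\tau,\tau+1]$. On this interval
$y$ varies by $O(\ell)$, so one integration gives
\[
 y'(\tau+\sigma)=v+\sigma p+O(\ell),\qquad 0\le\sigma\le1,
\]
and a second gives $\sigma v+\frac12\sigma^2p=O(\ell)$. Taking $\sigma=1$ and
$\sigma=\frac12$, we see that $v+\frac12p$ and $v+\frac14p$ are $O(\ell)$. Hence
so are $p$ and $v$.
\end{proof}

Next consider the energy
\begin{equation}\label{eq:E}
 E(\tau)=a\big(\tfrac12\|y'\|^2-W(y)\big)+Be^{-2\delta\tau},\qquad
 2\delta B=\tfrac12M^2+1.
\end{equation}
By \eqref{eq:damped} and the inequality
$a\langle y',g\rangle\le\frac12a^2\|y'\|^2+\frac12\|g\|^2$,
\begin{equation}\label{eq:dE}
 E'=-a^2\|y'\|^2+a\langle y',g\rangle-2\delta Be^{-2\delta\tau}
 \le-\tfrac12a^2\|y'\|^2-e^{-2\delta\tau}.
\end{equation}
This holds for either sign of $a$ and does not use $K$. With the Cauchy--Schwarz
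inequality it yields
\begin{equation}\label{eq:drop}
 \ell(\tau)^2\le2e^{-2\delta\tau}+2\int_\tau^{\tau+1}\|y'\|^2
 \le C\big(E(\tau)-E(\tau+1)\big).
\end{equation}

The function $E$ is strictly decreasing, and it is bounded by Lemma
\ref{lem:taylor}. After adding a constant to $W$, we may assume that its limit is
$0$, so that $E>0$. Then $\ell\to0$ by \eqref{eq:drop}, $y'\to0$ by Lemma
\ref{lem:taylor}, and $W(y)\to0$ by \eqref{eq:E}.

Cover the compact set $K\cap\{W=0\}$ by finitely many of the neighborhoods in
\eqref{eq:loj}, centered at points of this set, and let $\theta$ be the largest of
their exponents. Since $W(y)\to0$, for all $\tau$ beyond some $\tau_1$ the point
$y(\tau)$ lies in their union and $|W(y(\tau))|\le1$. Thus
$|W(y)|^\theta\le C\|\nabla W(y)\|\le C\ell$. As $1/\theta\le2$ and $\ell$ is
bounded, \eqref{eq:E} and Lemma \ref{lem:taylor} give
\begin{equation}\label{eq:upper}
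 E\le C\big(\ell^2+\ell^{1/\theta}\big)\le C\ell^{1/\theta},
 \qquad\tau\ge\tau_1.
\end{equation}
By the concavity of $u\mapsto u^{1-\theta}$, followed by \eqref{eq:drop} and
\eqref{eq:upper},
\[
 E(\tau)^{1-\theta}-E(\tau+1)^{1-\theta}
 \ge(1-\theta)\,\frac{E(\tau)-E(\tau+1)}{E(\tau)^\theta}\ge c\,\ell(\tau),
 \qquad\tau\ge\tau_1.
\]
On integration the left side telescopes, and we obtain
\[
 c\int_{\tau_1}^\infty\ell\le\int_{\tau_1}^{\tau_1+1}E^{1-\theta}<\infty .
\]
By Lemma \ref{lem:taylor}, $y$ has finite length, so it has a limit $y_*\in K$.
The same lemma and $\ell\to0$ give $\nabla W(y_*)=0$. \qed

\section{Proof of Proposition \ref{prop:size}}\label{sec:size}

We must show that $y$ is bounded and stays away from collisions. Choose $t_1<T$
so that $f$ and $z$ are bounded on $[t_1,T)$, and recall that $z\to0$.

(a). \emph{The energy of the subsystem is bounded.} This step follows Sperling's
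idea \cite{Sp70}; compare \cite[Lemma 3.1]{DQ26}. Put
\[
 h=\tfrac12\|\dot z\|^2-U_\bk(z),\qquad I=\|z\|^2,\qquad
 A(t)=\int_{t_1}^t\|\dot z\|^2 .
\]
Since $\dot h=\langle f,\dot z\rangle$, the Cauchy--Schwarz inequality gives
$|h|\le C(1+\sqrt A)$. From \eqref{eq:z} and
$\langle z,\nabla U_\bk(z)\rangle=-U_\bk(z)$ we get
$\ddot I=\|\dot z\|^2+2h+2\langle z,f\rangle$. As $A$ is nondecreasing,
integration gives
\[
 \dot I\ge A-C(1+\sqrt A).
\]
If $A$ were unbounded, $I$ would be increasing near $T$, which is impossible
because $I>0$ and $I\to0$. So $A$ and $h$ are bounded, and
\begin{equation}\label{eq:I}
 I(t)\le\Big(\int_t^T\|\dot z\|\Big)^2\le C(T-t).
\end{equation}

(b). \emph{The curve $y$ is bounded.} Let $E$ be the energy \eqref{eq:E} of
equation \eqref{eq:y}, with $a=-1/3$ and $\delta=4/3$. By \eqref{eq:dE} it is
decreasing. Put $J=\|y\|^2=e^{4\tau/3}I$, so that $e^{-\tau}J\to0$ by
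\eqref{eq:I}. By \eqref{eq:der},
\[
 e^{-2\tau/3}h=\tfrac12\big\|y'-\tfrac23y\big\|^2-U_\bk(y)
 =\big(\tfrac12\|y'\|^2-W(y)\big)+\tfrac13(J-J').
\]
Since $h$ is bounded, $J-J'\le9E+C$. Hence, for $\sigma\ge\tau$,
\[
 -\frac{d}{d\sigma}\big(e^{-\sigma}J(\sigma)\big)
 \le e^{-\sigma}\big(9E(\sigma)+C\big)\le e^{-\sigma}\big(9E(\tau)+C\big).
\]
Integrating over $[\tau,\infty)$ gives
\[
 0\le J(\tau)\le9E(\tau)+C .
\]
As $E$ is decreasing, this shows that both $J$ and $E$ are bounded.

(c). \emph{The curve $y$ stays away from collisions.} Since $E$ is bounded,
\eqref{eq:dE} and \eqref{eq:E} give
\[
 \eta(\tau):=\Big(\int_\tau^{\tau+1}\|y'\|^2\Big)^{1/2}\to0,\qquad
 U_\bk(y)\le W(y)\le\tfrac12\|y'\|^2+C .
\]
For large $\tau$ there is therefore a $\tau^*\in[\tau,\tau+1]$ with
$\|y'(\tau^*)\|\le1$. At that time $U_\bk(y)\le C$, so
$|y_i(\tau^*)-y_j(\tau^*)|\ge c$ for all $i\ne j\in\bk$, with $c$ independent of
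$\tau$. But $\|y(\tau)-y(\tau^*)\|\le\eta(\tau)\to0$. Hence
$|y_i(\tau)-y_j(\tau)|\ge c/2$ for all large $\tau$.

Since $r_{ij}=(T-t)^{2/3}|y_i-y_j|$, the proposition follows from (b) and (c).
\qed

\begin{thebibliography}{99}

\bibitem{AMA05} P.-A. Absil, R. Mahony and B. Andrews,
\emph{Convergence of the iterates of descent methods for analytic cost
functions}, SIAM J. Optim. 16 (2005), 531--547.

\bibitem{BM88} E. Bierstone and P. D. Milman,
\emph{Semianalytic and subanalytic sets},
Publ. Math. IH\'ES 67 (1988), 5--42.

\bibitem{Chazy18} J. Chazy,
\emph{Sur certaines trajectoires du probl\`eme des $n$ corps},
Bull. Astron. 35 (1918), 321--389.

\bibitem{Chazy22} J. Chazy,
\emph{Sur l'allure du mouvement dans le probl\`eme des trois corps quand le temps
cro\^it ind\'efiniment}, Ann. Sci. \'Ecole Norm. Sup. (3) 39 (1922), 29--130.

\bibitem{CJ03} R. Chill and M. A. Jendoubi,
\emph{Convergence to steady states in asymptotically autonomous semilinear
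evolution equations}, Nonlinear Anal. 53 (2003), 1017--1039.

\bibitem{DQ26} N. Duignan and M. Quaschner,
\emph{Blow-up, asymptotics, and improbability of collision singularities in the
$n$-body problem}, arXiv:2609.00793 (2026).

\bibitem{FT04} D. L. Ferrario and S. Terracini,
\emph{On the existence of collisionless equivariant minimizers for the classical
$n$-body problem}, Invent. Math. 155 (2004), 305--362.

\bibitem{GSZ25} A. Gierzkiewicz, R. G. Schaefer and P. Zgliczy\'nski,
\emph{No infinite spin for partial collisions converging to isolated central
configurations on the plane}, Comm. Math. Phys. (2025).

\bibitem{HJ98} A. Haraux and M. A. Jendoubi,
\emph{Convergence of solutions of second-order gradient-like systems with
analytic nonlinearities}, J. Differential Equations 144 (1998), 313--320.

\bibitem{Lj65} S. \L ojasiewicz,
\emph{Ensembles semi-analytiques}, lecture notes, IH\'ES, 1965.

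\bibitem{MS76} C. Marchal and D. G. Saari,
\emph{On the final evolution of the $n$-body problem},
J. Differential Equations 20 (1976), 150--186.

\bibitem{Mg74} R. McGehee,
\emph{Triple collision in the collinear three-body problem},
Invent. Math. 27 (1974), 191--227.

\bibitem{MM25} R. Moeckel and R. Montgomery,
\emph{No infinite spin for planar total collision},
J. Amer. Math. Soc. 38 (2025), 225--241.

\bibitem{PZ26} G. Pinzari and P. Zgliczy\'nski,
\emph{No infinite spin for total collisions in the spatial $N$-body problem},
arXiv:2604.22172 (2026).

\bibitem{Pl67} H. Pollard,
\emph{The behavior of gravitational systems},
J. Math. Mech. 17 (1967), 601--611.

\bibitem{Sr71} D. G. Saari,
\emph{Expanding gravitational systems},
Trans. Amer. Math. Soc. 156 (1971), 219--240.

\bibitem{SM71} C. L. Siegel and J. K. Moser,
\emph{Lectures on Celestial Mechanics}, Springer, 1971.

\bibitem{Si83} L. Simon,
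\emph{Asymptotics for a class of non-linear evolution equations, with
applications to geometric problems}, Ann. of Math. (2) 118 (1983), 525--571.

\bibitem{Sm98} S. Smale,
\emph{Mathematical problems for the next century},
Math. Intelligencer 20 (1998), no.~2, 7--15.

\bibitem{Sp70} H. J. Sperling,
\emph{On the real singularities of the $N$-body problem},
J. Reine Angew. Math. 245 (1970), 15--40.

\bibitem{WY25} Z. Wang and G. Yu,
\emph{The problem of infinite spin for parabolic and collision solutions in the
planar $n$-body problem}, arXiv:2507.05801 (2025).

\bibitem{WY26} Z. Wang and G. Yu,
\emph{No infinite spin in the $n$-body problem in all dimensions},
arXiv:2609.33250 (2026).

\bibitem{Wt41} A. Wintner,
\emph{The Analytical Foundations of Celestial Mechanics},
Princeton University Press, 1941.

\bibitem{Yu24} X. Yu,
\emph{On the problem of infinite spin in total collisions of the planar $N$-body
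problem}, arXiv:1911.11006.

\bibitem{YZ26} X. Yu and L. Zhao,
\emph{Exclusion of infinite spin for $N$-body problem in $\rr^d$},
arXiv:2606.31196 (2026).

\end{thebibliography}

\end{document}
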